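\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Current algebras of reduced affine curves]{Current algebras of reduced affine curves: their universal central extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Krichever-Novikov algebras, DJKM algebras, universal central extension, singular curves, abelian integrals}

\begin{abstract}
We give a basis and closed commutation relations for the universal central extension of $\g\otimes R$, where $R$ is the coordinate ring of an arbitrary reduced complex affine curve. The structure constants are generated by explicit abelian integrals, and we determine exactly how many central coordinates must have transcendental generating functions. The elliptic, DJKM, hyperelliptic and superelliptic algebras are special cases.
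\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional simple complex Lie algebra. In this paper we write down the universal central extension of $\g\otimes R$, by generators and relations, when $R$ is the coordinate ring of any reduced affine curve (Theorem~\ref{main}). The curve may be singular, reducible or non-planar, and it need not be a Galois cover of the line. For the curves $u^m=t^n+(\text{terms of lower weight})$, which include a model of every function field in one variable, all ingredients are read off from the equation, and the structure constants are universal polynomials in its coefficients (Corollary~\ref{planecor}). We also show that the integrals in our formulas cannot be avoided. The least possible number of central coordinates with a transcendental generating function is $2g+\beta$, where $g$ is the total geometric genus and $\beta$ counts the loops created by the singular points (Theorem~\ref{trans}).

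By a theorem of Kassel \cite{Ka} the center of the extension is $\Omega^1_R/dR$. One then has to find its dimension, choose a basis, and express the cocycle in that basis. The dimension was found by Bremner \cite{Br1} for nonsingular curves and by Bonnet \cite{Bo} for reduced ones. Bremner solved all three problems for the elliptic and four point algebras \cite{Br1,Br2}. Cox and Futorny \cite{CF} solved them for the curve $u^2=t^4-2ct^2+1$ of Date, Jimbo, Kashiwara and Miwa (DJKM), using two elliptic integrals together with Gegenbauer polynomials. Their theorem was extended to hyperelliptic curves by Cox \cite{Co}, and to $u^m=p(t)$, where $p$ has simple roots, by Albino dos Santos \cite{A1}. The orthogonal polynomials that arise for $p=1-2ct^r+t^{2r}$ are studied in \cite{CFT,ANF1,ANF2,A2}. Schlichenmaier writes the cocycles of any nonsingular curve as contour integrals \cite{S1} and evaluates them in genus zero \cite{S2}. To our knowledge, explicit relations in positive genus have been obtained only for nonsingular cyclic covers of the line, where the grading reduces the problem to scalar recursions.

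A general curve has no such grading. We use instead the module $N$ of functions $h$ for which $dh$ is a multiple of $dt$, and we integrate a basis of its dual under the trace form. Several of the tools are classical. Bases that are normal at infinity go back to Dedekind and Weber \cite{DW}, and underlie the reduction algorithm of \cite{CKK}; see \cite{SOW} for other reduction algorithms on nonsingular curves. The pairing $\sum\Res(\omega\int\eta)$ is the usual one for differentials of the second kind \cite{Ch}. The algebraicity of related moment generating functions is studied in \cite{PRY}. Our contribution is the explicit system of integrals obtained from $N$. It replaces reduction by a closed formula, and it remains valid at singular points, where $\Omega^1_R$ may have torsion and periods do not detect the whole center.

\section{Central extensions and differentials on a cover of the line}

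For a commutative unital $\C$-algebra $R$, let $\Omega^1_R$ be its module of K\"ahler differentials. We write $\overline\omega$ for the class of $\omega$ modulo $dR$, and $(\,,\,)$ for the Killing form.

\begin{thm}[\cite{Ka}]\label{kassel}
The universal central extension of $\g\otimes R$ is $(\g\otimes R)\oplus\Omega^1_R/dR$, where the second summand is central and
$$[x\otimes f,y\otimes h]=[x,y]\otimes fh+(x,y)\overline{f\,dh}.$$
\end{thm}

The following data are fixed throughout. Let $A=\C[t]$, and let $B$ be a reduced commutative $A$-algebra, free of finite rank $m\geq1$. Let $q\in A$ be a nonzero polynomial, with zero set $Z$, such that $\operatorname{Spec}B$ is nonsingular over $Z$. Put
$$A_q=A[q^{-1}],\qquad R=B[q^{-1}],\qquad K=B\otimes_A\C(t).$$
By Noether normalization, every reduced affine curve (of pure dimension one) has a coordinate ring of this form with $q=1$. A reduced algebra $R$ that is finite and free over $\C[t,t^{-1}]$ also has this form with $q=t$. Indeed, take $B=R\cap\widetilde B$, where $\widetilde B$ is the integral closure of $A$ in the total ring of fractions. Then $w\widetilde B\subset B$ for some $w\in A$ with $w(0)\neq0$, so $B$ is nonsingular over $0$.

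The algebra $K$ is a product of function fields. Let $\Tr$ be its trace over $\C(t)$, and let $f\mapsto f'$ be the derivation extending $d/dt$. For a place $P$ of $K$ over $a\in\C\cup\{\infty\}$, write $K_P=\C((z_P))\supset O_P=\C[[z_P]]$, where $z_P^{\nu_P}=t-a$, or $z_P^{\nu_P}=t^{-1}$ if $a=\infty$. The trace extends to a map $\Tr_a$ from $\prod_{P|a}K_P$ to the Laurent series at $a$, and
\begin{equation}\label{restr}
\sum_{P|a}\Res_P\varphi\,dt=\Res_{t=a}\Tr_a(\varphi)\,dt .
\end{equation}
Let $S_0$ and $S_\infty$ be the sets of places over $Z$ and over $\infty$. Define
$$N=\{h\in B: dh\in B\,dt\ \text{ in }\Omega^1_B\},\qquad T=\Omega^1_B/(B\,dt+dB),\qquad N_q=N[q^{-1}].$$
Thus $N$ and $T$ are the kernel and cokernel of the $A$-linear map
$$d:B\longrightarrow\Omega^1_{B/A}=\Omega^1_B/B\,dt.$$
The target is a finitely generated torsion $A$-module. Hence $N$ is free of rank $m$ and $T$ is finite dimensional. Since $\Omega^1_K$ is free on $dt$, the map $f\mapsto f\,dt$ is injective on $R$, and $dh=h'dt$ for $h\in N_q$. We write $N'\subset B$ and $N_q'\subset R$ for the spaces of derivatives.

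\begin{lem}\label{local}
\begin{enumerate}[\rm(i)]
\item The polynomial $q$ acts invertibly on $T$, and there is an exact sequence
$$0\to R/N_q'\to\Omega^1_R/dR\to T\to0,$$
in which the first map is $f\mapsto\overline{f\,dt}$.
\item Expansion at the places of $S_0$ gives isomorphisms
$$R/B\cong\bigoplus_{P\in S_0}K_P/O_P,\qquad N_q/N\cong\bigoplus_{P\in S_0}K_P/(\C+z_P^{\nu_P}O_P).$$
\item Let $\varphi\in K$ satisfy $\Tr(\varphi N)\subset A$. For each closed point $\xi$ of $\operatorname{Spec}B$, the residues of $\varphi\,dt$ at the places centered at $\xi$ have sum zero. At $P\in S_0$, the form $\varphi\,dt$ has no residue and has a pole of order at most $\nu_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $a\in\C$, and let a hat denote the tensor product over $A$ with $\hat A=\C[[t-a]]$. By flatness, $\hat N$ and $\hat T$ are the kernel and cokernel of $d:\hat B\to\Omega^1_{\hat B/\hat A}$. If $a\in Z$, this map is the product over $P|a$ of the maps
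\begin{equation}\label{smooth}
d:O_P\longrightarrow (O_P/z_P^{\nu_P-1}O_P)\,dz_P .
\end{equation}
Each is surjective with kernel $\C+z_P^{\nu_P}O_P$. So $\hat T=0$ for $a\in Z$, and $T[q^{-1}]=T$. Localization now gives $\Omega^1_R/(R\,dt+dR)=T$ and $R\,dt\cap dR=dN_q$, which proves (i). For (ii), tensor $B$ and $N$ with $A_q/A=\bigoplus_{a\in Z}\C((t-a))/\C[[t-a]]$.

In (iii) we have $\Tr_a(\varphi\hat N)\subset\hat A$ for every $a\in\C$. By \eqref{restr}, $\sum_{P|a}\Res_Ph\varphi\,dt=0$ for all $h\in\hat N$. The ring $\hat B$ is the product of the completed local rings at the points $\xi$ over $a$. Its idempotents lie in $\hat N$, because derivations kill idempotents. Taking these for $h$ gives the statements on residues. Taking $h\in z_P^{\nu_P}O_P$ bounds the pole at $P\in S_0$.
\end{proof}

\section{Description of the center by abelian integrals}

\subsection{Adapted bases}
Let $\sigma_1,\dots,\sigma_m$ be the $\C(t)$-homomorphisms from $K$ to the field of Puiseux series in $t^{-1}$. They extend to $\prod_{P\in S_\infty}K_P$, they commute with differentiation, and their sum is $\Tr_\infty$. Let $\deg f$ be the largest exponent of $t$ occurring in any $\sigma_k(f)$; for $f\neq0$ it lies in $\frac1{m!}\Z$. Let $\ell_\alpha(f)\in\C^m$ be the vector of coefficients of $t^\alpha$ in the $\sigma_k(f)$, and put $\ell(f)=\ell_{\deg f}(f)$.

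An element of $B$ of degree $\leq0$ has no poles, so it is constant in each factor of $K$. It is then a linear combination of idempotents that are polynomials in it. Hence nonzero elements of $B$ have degree $\geq0$. The elements of degree $\leq 0$ form a subspace of $N$ whose dimension is the number $\kappa$ of connected components of the curve.

\begin{lem}\label{adapted}
There are $A$-bases $(e_i)$ of $B$ and $(h_i)$ of $N$, and integers $n_i\geq0$, such that the vectors $\ell(e_i)$ are linearly independent and, with $d_i=\deg e_i$,
$$\deg(h_i-t^{n_i}e_i)<n_i+d_i .$$
We call such bases \emph{adapted}. For any adapted bases:
\begin{enumerate}[\rm(i)]
\item exactly $\kappa$ of the $n_i$ vanish, and $\sum n_i=\dim B/N$;
\item the elements $h_i^*\in K$ defined by $\Tr(h_i^*h_j)=\delta_{ij}$ satisfy $\deg h_i^*\leq-n_i-d_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $V=N,B,K$ and $\alpha\in\Q$, put $V_\alpha=\{\ell_\alpha(f):f\in V,\ \deg f\leq\alpha\}$. The space $K_\alpha$ depends only on $\alpha$ modulo $\Z$. The automorphism $t^\alpha\mapsto e^{2\pi\sqrt{-1}\alpha}t^\alpha$ of the Puiseux field permutes the $\sigma_k$, and this permutation of coordinates acts on $K_\alpha$ by the scalar $e^{2\pi\sqrt{-1}\alpha}$. So the $K_\alpha$ for distinct classes are independent.

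The chains $(B_{\alpha+k})_{k\in\Z}$ and $(N_{\alpha+k})_{k\in\Z}$ increase from $0$ to $K_\alpha$, since every element of $K$ has a monic polynomial multiple in $N$. For any two flags in a finite dimensional space there is a basis such that each member of either flag is spanned by a subset of it. Choose such a basis of $K_\alpha$ for each class, and let $(v_i)$ be their union. Let $d_i$ and $d_i+n_i$ be the least indices in the class of $v_i$ for which $v_i\in B_{d_i}$ and $v_i\in N_{d_i+n_i}$. Choose $e_i\in B$ and $h_i\in N$ of these degrees with leading vector $v_i$. Independence of the leading vectors gives
\begin{equation}\label{degree}
\deg\sum w_ie_i=\max_i(\deg w_i+d_i)\qquad(w_i\in A),
\end{equation}
and the leading vector of the sum involves only the indices attaining the maximum. The analogous statement holds for the $h_i$. So both families are $A$-independent. If $f\in B$ has degree $\alpha$, then $\ell(f)$ is a combination of the $v_i$ with $\alpha-d_i\in\Z_{\geq0}$, and subtracting the same combination of the $t^{\alpha-d_i}e_i$ lowers the degree. Hence the $e_i$ span $B$. In the same way the $h_i$ span $N$.

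Now take any adapted bases. By \eqref{degree}, exactly $\kappa$ of the $d_i$ vanish. If $d_i=0$, then $e_i\in N$, and expanding $e_i$ in the $h_j$ gives $n_i=0$. If $d_i>0$, then $h_i'\in B$ has degree $n_i+d_i-1$ and leading vector $(n_i+d_i)\ell(e_i)$, which forces $n_i\geq1$. Finally, the matrix $(\sigma_k(h_i)t^{-n_i-d_i})$ is an invertible constant matrix plus terms of negative degree, and so is $(\sigma_k(e_i)t^{-d_i})$. Taking determinants shows that the matrix expressing $(h_i)$ through $(e_i)$ has determinant of degree $\sum n_i$, which completes (i). Inverting the first matrix gives (ii).
\end{proof}

\subsection{The generating functions}
Fix adapted bases and let
$$I=\{(i,r): r\in\Z,\ 0\leq r\leq n_i-2\}.$$
For $(i,r)\in I$ define
\begin{equation}\label{eta}
\eta_{ir}=(r+1+d_i)\,t^{n_i-2-r}h_i^*\,dt .
\end{equation}
This form has no residue on $S_0$, by Lemma~\ref{local}(iii). It has none on $S_\infty$, because $\deg(\eta_{ir}/dt)\leq-r-2-d_i<-1$. Let $\Phi_{ir}\in\prod_{P\in S_0\cup S_\infty}K_P$ be its termwise primitive, with constant term zero at every place. For $f\in R$ and $a\in Z\cup\{\infty\}$, put
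\begin{equation}\label{G}
G^a_{ir}(f)=\Tr_a(f\Phi_{ir})=(r+1+d_i)\Tr_a\Bigl(f\int t^{n_i-2-r}h_i^*\,dt\Bigr)
\end{equation}
and
\begin{equation}\label{L}
L_{ir}(f)=\sum_{a\in Z\cup\{\infty\}}\Res_{t=a}G^a_{ir}(f)\,dt=\sum_{P\in S_0\cup S_\infty}\Res_Pf\Phi_{ir}\,dt .
\end{equation}
Each $G^a_{ir}$ is $A_q$-linear. So all values of $L_{ir}$ are read off from the finitely many series $G^a_{ir}(e_j)$.

By Lemma~\ref{local}(iii), $\Phi_{ir}\in z_P^{1-\nu_P}O_P$ for $P\in S_0$, so $\Phi_{ir}\,dt$ is regular there. For $f\in B$, therefore, only $a=\infty$ contributes to \eqref{L}, and
\begin{equation}\label{gen}
\sum_{k\geq0}L_{ir}(t^kf)\,t^{-k-1}\equiv-G^\infty_{ir}(f)\pmod{\C[t]} .
\end{equation}

\begin{prop}\label{dual}
\begin{enumerate}[\rm(i)]
\item The elements $t^re_i$, $(i,r)\in I$, give a basis of $B/N'$. The $L_{ir}$ give a basis of its dual, and the matrix $(L_{ir}(t^se_j))$ is unitriangular when $I$ is ordered by $r+d_i$.
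\item The $L_{ir}$, together with the maps $f\mapsto\Res_Pf\,dt$ for $P\in S_0$, form a basis of the dual of $R/N_q'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in N_q$. Clearly $\Res_Ph'dt=0$. Integration by parts and \eqref{restr} give
$$L_{ir}(h')=-(r+1+d_i)\sum_{a\in Z\cup\{\infty\}}\Res_{t=a}t^{n_i-2-r}\Tr(hh_i^*)\,dt .$$
This vanishes by the residue theorem, since $\Tr(hh_i^*)\in A_q$. So all the functionals descend to the quotients.

Suppose $s\geq0$ and $s\geq n_j-1$. Then $t^{s+1-n_j}h_j\in N$, and its derivative is $(s+1+d_j)t^se_j$ plus an element of $B$ of smaller degree. As $s+1+d_j>0$, induction on the degree and \eqref{degree} show that the $t^se_j$ with $(j,s)\in I$ span $B/N'$.

By Lemma~\ref{adapted}(ii), at infinity $\deg\Phi_{ir}\leq-r-1-d_i$ and
$$\deg\bigl(\Phi_{ir}+t^{n_i-1-r}h_i^*\bigr)<-r-1-d_i .$$
If $s+d_j<r+d_i$, then $t^se_j\Phi_{ir}$ has degree $<-1$, so $L_{ir}(t^se_j)=0$. If $s+d_j=r+d_i$, then modulo terms of degree $<-1$,
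$$G^\infty_{ir}(t^se_j)\equiv-t^{s-n_j+n_i-1-r}\Tr(h_jh_i^*)=-\delta_{ij}\,t^{-1}.$$
Hence $L_{ir}(t^se_j)=\delta_{ij}\delta_{rs}$ in this case. This proves (i).

Suppose that all the functionals in (ii) vanish on $f\in R$. Then $f\,dt$ has a primitive in $K_P$ for each $P\in S_0$. By Lemma~\ref{local}(ii), some $h\in N_q$ agrees with these primitives modulo $\C+z_P^{\nu_P}O_P$. Then $f-h'\in O_P$ for all $P\in S_0$, so $f-h'\in B$. By (i), $f-h'\in N'$, and so $f\in N_q'$.

It remains to see that the functionals are independent. The residues vanish on $B$, where the $L_{ir}$ are independent by (i). They take arbitrary values on $R$, by the first isomorphism of Lemma~\ref{local}(ii).
\end{proof}

\subsection{Plane case}\label{plane}
Let $m\geq2$, $n\geq1$, and $B=A[u]/(F)$, where
\begin{equation}\label{F}
F(t,u)=u^m-t^n+\sum_{k,l\geq0,\ km+ln<mn}c_{kl}\,t^ku^l .
\end{equation}
The $c_{kl}\in\C$ are arbitrary. Every function field in one variable has such a model, its Weierstrass canonical form: one takes for $t$ and $u$ suitably scaled functions whose only poles are at one common place and have coprime orders $m$ and $n$.

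By Hensel's lemma the roots of $F$ at infinity are
\begin{equation}\label{branches}
u=t^{n/m}\bigl(\zeta+O(t^{-1/m})\bigr),\qquad\zeta^m=1 .
\end{equation}
They are distinct, so $B$ is reduced and $F_u$ is invertible in $K$. Here $T=0$, since $wu^l\,du\equiv d(wu^{l+1})/(l+1)$ modulo $B\,dt$ for $w\in A$. Define $\mathcal H_k\in K$ by
\begin{equation}\label{hermite}
\mathcal H(v)=\sum_{k=0}^{2m-1}\mathcal H_kv^k=\Bigl(1-(v-u)\frac{F_{uu}(t,u)}{F_u(t,u)}\Bigr)\Bigl(\frac{F(t,v)}{(v-u)F_u(t,u)}\Bigr)^2 .
\end{equation}

\begin{lem}\label{planelem}
There are adapted bases with $e_j=u^j$ for $0\leq j<m$, with $n_0=0$, and with $n_j=n$ and $h_j^*=-\frac mj\mathcal H_{m+j}$ for $j\geq1$. Consequently
\begin{equation}\label{planeeta}
\eta_{jr}=-\frac{m(r+1)+jn}{j}\,t^{n-2-r}\mathcal H_{m+j}\,dt\qquad(1\leq j<m,\ 0\leq r\leq n-2).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal N$ be the $A$-module of those $H\in A[v]$ of degree $<2m$ for which $F(t,v)$ divides $\partial_vH$. The polynomial $\sigma_k\mathcal H(v)$ equals $1$ at $\sigma_k(u)$ and $0$ at the other roots of $F$, and its derivative vanishes at all the roots. Hermite interpolation therefore gives
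\begin{equation}\label{interp}
H(v)=\Tr\bigl(H(u)\mathcal H(v)\bigr)\qquad(H\in\mathcal N).
\end{equation}
Since $\Omega^1_{B/A}=(B/F_uB)\,du$, evaluation at $u$ maps $\mathcal N$ into $N$. It is injective by \eqref{interp}. It is also surjective: if $H\in A[v]$ and $H(u)\in N$, then $\partial_vH=UF+V\partial_vF$ with $U,V\in A[v]$, and the remainder of $H-VF$ modulo $F^2$ lies in $\mathcal N$.

Give $t$ weight $1$ and $v$ weight $n/m$. A basis of $\mathcal N$ consists of $1$ and, for $1\leq j<m$, the polynomials
$$(m+j)\int_0^vF(t,s)s^{j-1}ds=v^{m+j}-\frac{m+j}{j}\,t^nv^j+(\text{lower weight}),$$
which are monic in $v$ of degree $m+j$. Subtract from the $j$-th one $A$-multiples of the preceding ones so as to remove $v^{m+j-1},\dots,v^{m+1}$, and call the result $H_j$. Only terms of lower weight are changed. Put $h_0=1$ and $h_j=-\frac jmH_j(u)$.

By \eqref{branches}, $d_j=jn/m$, the vectors $\ell(u^j)=(\zeta^j)_\zeta$ are independent, and $\deg(h_j-t^nu^j)<n+d_j$ for $j\geq1$. So the bases are adapted. The coefficient of $v^{m+j}$ in \eqref{interp} gives $\Tr(h_i\mathcal H_{m+j})=-\frac jm\delta_{ij}$.
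\end{proof}

For example, let $F=u^3+ctu+b-t^4$. For general $b,c$ this is a curve of genus three that is not Galois over the $t$-line. For all $b,c$, and $r=0,1,2$, formula \eqref{planeeta} reads
$$\eta_{1r}=(3r+7)\,\frac{t^{2-r}(3u^2-ct)}{(3u^2+ct)^3}\,dt,\qquad \eta_{2r}=(3r+11)\,\frac{3t^{2-r}u}{(3u^2+ct)^3}\,dt .$$

\subsection{Superelliptic case}
Take $F=u^m-p(t)$, where $p$ is monic of degree $n$ and may have multiple roots. For $1\leq j<m$ the construction above gives $h_j=pu^j$, so $h_j^*=1/(mpu^j)$. Define $Q^{(\mu)}_l$ by
$$\bigl(z^np(z^{-1})\bigr)^{-\mu}=\sum_{l\geq0}Q_l^{(\mu)}z^l .$$
Summing over $\zeta$ shows that $G^\infty_{ir}(u^j)=0$ for $i\neq j$. For $i=j$ and $k\geq0$, termwise integration and \eqref{gen} give
\begin{equation}\label{super}
L_{jr}(t^ku^j)=\sum_{l=0}^{k-r}\frac{m(r+1)+jn}{m(r+1+l)+jn}\,Q_l^{(1+j/m)}\,Q_{k-r-l}^{(-j/m)} .
\end{equation}

\section{Main result}

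We return to an arbitrary $R$ as in Section 2, and begin by reducing the cocycle to forms $f\,dt$. Let $\theta=(\theta_1,\dots,\theta_\tau)^{\mathsf T}$ be a column of forms in $\Omega^1_B$ lifting a $\C$-basis of $T$. By the definition of $T$ we can write
\begin{equation}\label{table}
e_i\,de_j=f_{ij}\,dt+dg_{ij}+\mathbf b_{ij}\theta,\qquad t\theta=M\theta+\rho\,dt+d\gamma .
\end{equation}
Here $f_{ij},g_{ij}\in B$, the row $\mathbf b_{ij}$ and the square matrix $M$ have complex entries, and $\rho,\gamma$ are columns with entries in $B$. By Lemma~\ref{local}(i), $q(M)$ is invertible. So for $w\in A_q$ the matrix $w(M)$ is defined, and the divided difference
$$D_w=(w(t)-w(M))(t-M)^{-1}$$
has entries in $A_q$. If the curve is nonsingular, or is of the form \eqref{F}, then $T=0$ and all terms involving $\mathbf b_{ij}$ are absent.

\begin{prop}\label{cocycle}
Let $w_1,w_2\in A_q$ and $w=w_1w_2$, and put
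$$\chi_{ij}(w_1,w_2)=w_1w_2'\,e_ie_j+wf_{ij}-w'g_{ij}+\mathbf b_{ij}(D_w\rho-D_w'\gamma)\in R .$$
Then
$$w_1e_i\,d(w_2e_j)\equiv\chi_{ij}(w_1,w_2)\,dt+\mathbf b_{ij}\,w(M)\,\theta\pmod{dR}.$$
\end{prop}

\begin{proof}
The left side equals $w_1w_2'e_ie_j\,dt+we_i\,de_j$. Substitute \eqref{table}, and use $w\,dg_{ij}\equiv-w'g_{ij}\,dt$ together with
\[w\theta-w(M)\theta=D_w(t-M)\theta=D_w(\rho\,dt+d\gamma)\equiv(D_w\rho-D_w'\gamma)\,dt .\qedhere\]
\end{proof}

\begin{thm}\label{main}
Let $R=B[q^{-1}]$ be the coordinate ring of a reduced affine curve with $\kappa$ connected components, presented as in Section 2. The universal central extension of $\g\otimes R$ is
$$\widehat\g=\bigoplus_{i}(\g\otimes A_qe_i)\ \oplus\bigoplus_{(i,r)\in I}\C\omega_{ir}\ \oplus\bigoplus_{P\in S_0}\C\omega_P\ \oplus\bigoplus_{l=1}^\tau\C\overline\theta_l .$$
The last three summands form its center, which has dimension
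$$\dim\Omega^1_{R/A_q}+m(|Z|-1)+\kappa .$$
For $x,y\in\g$ and $w_1,w_2\in A_q$, with $w=w_1w_2$, the bracket is
\begin{multline*}
[x\otimes w_1e_i,\,y\otimes w_2e_j]=[x,y]\otimes we_ie_j\\
+(x,y)\Bigl(\psi\bigl(\chi_{ij}(w_1,w_2)\bigr)+\mathbf b_{ij}\,w(M)\,\overline\theta\Bigr),
\end{multline*}
where $\psi(f)=\overline{f\,dt}$ is given in terms of the abelian integrals \eqref{G} by
\begin{equation}\label{psi}
\psi(f)=\sum_{(i,r)\in I}\Bigl(\sum_{a\in Z\cup\{\infty\}}\Res_{t=a}G^a_{ir}(f)\,dt\Bigr)\omega_{ir}+\sum_{P\in S_0}(\Res_Pf\,dt)\,\omega_P .
\end{equation}
\end{thm}

\begin{proof}
Regard $R/N_q'$ as a subspace of $\Omega^1_R/dR$ by Lemma~\ref{local}(i). Let $\omega_{ir},\omega_P$ be the basis of this subspace dual to the functionals of Proposition~\ref{dual}(ii). Then \eqref{psi} is the expansion of $\overline{f\,dt}$ in this basis. The $\overline\theta_l$ complete it to a basis of $\Omega^1_R/dR$. The bracket follows from Theorem~\ref{kassel} and Proposition~\ref{cocycle}. The center is no larger, since $\g\otimes R$ has trivial center.

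By Lemma~\ref{adapted}(i), $|I|=\dim B/N-m+\kappa$. By the definitions of $N$ and $T$, and by \eqref{smooth},
$$\dim B/N+\tau=\dim\Omega^1_{B/A}=\dim\Omega^1_{R/A_q}+\sum_{P\in S_0}(\nu_P-1).$$
The last sum is $m|Z|-|S_0|$. This gives the stated value of $|I|+|S_0|+\tau$.
\end{proof}

\begin{cor}\label{planecor}
Let $F$ be as in \eqref{F}, and let $\Delta$ be the discriminant of $F(0,u)$. Let $R=\C[t,u]/(F)$, or let $R=\C[t,t^{-1},u]/(F)$ with $\Delta\neq0$. The center of $\widehat\g$ has dimension $(m-1)(n-1)$ or $(m-1)n+1$, respectively. The bracket is
$$[x\otimes t^ku^i,\,y\otimes t^lu^j]=[x,y]\otimes t^{k+l}u^{i+j}+(x,y)\,\frac{li-kj}{i+j}\,\psi(t^{k+l-1}u^{i+j}),$$
where the fraction means $l$ if $i=j=0$, and $\psi$ is given by \eqref{psi} and \eqref{planeeta}.

In the first case the coordinates of each $\psi(t^ku^j)$ are polynomials in the coefficients $\mathbf c$ of $F$, defined over $\Q$. In the second case they belong to $\Q[\mathbf c,\Delta^{-1}]$, once the $\omega_P$ are replaced by the elements $\sum_Pu(P)^s\omega_P$, $0\leq s<m$.
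\end{cor}

\begin{proof}
We have $|I|=(m-1)(n-1)$ and $\tau=0$, while $|S_0|$ is $0$ or $m$. For $i+j>0$,
$$t^ku^i\,d(t^lu^j)=l\,t^{k+l-1}u^{i+j}dt+\frac j{i+j}\,t^{k+l}\,d(u^{i+j}),$$
and integration by parts gives the bracket.

The branches \eqref{branches} are the specializations of a single series with coefficients in $\Q[\mathbf c][\zeta]/(\zeta^m-1)$. On this series $F_u$ has the invertible leading coefficient $m\zeta^{m-1}$. Termwise integration divides only by nonzero rational numbers. So $u^j\Phi_{ir}$ has coefficients in the same ring, and summing over $\zeta$ shows that $G^\infty_{ir}(u^j)$ has coefficients in $\Q[\mathbf c]$.

At $t=0$ the same argument applies to the ring $\Q[\mathbf c,\Delta^{-1}][v]/(F(0,v))$, in which $F_u(0,v)$ is a unit, with $v$ specializing to the numbers $u(P)$. It shows that $G^0_{ir}(u^j)$ has coefficients in $\Q[\mathbf c,\Delta^{-1}]$. It also shows that $\Res_Pt^ku^jdt$ is the value at $u(P)$ of a polynomial of degree $<m$ over $\Q[\mathbf c,\Delta^{-1}]$ which does not depend on $P$. The $u(P)$ are distinct, so the stated replacement is a change of basis.
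\end{proof}

We now determine how far the integrals can be eliminated. Call a linear form $\lambda$ on the center \emph{algebraic} if, for every $\omega\in\Omega^1_R$, the series
$$\Lambda_\omega(t)=\sum_{k\geq0}\lambda\bigl(\overline{t^k\omega}\bigr)\,t^{-k-1}$$
is algebraic over $\C(t)$. Let $g$ be the sum of the geometric genera of the irreducible components of the curve. Form the bipartite graph whose vertices are the irreducible components and the singular points, with one edge for each branch at a singular point. Let $\beta$ be its first Betti number.

\begin{thm}\label{trans}
The algebraic linear forms make up a subspace of codimension exactly $2g+\beta$. Thus, for any basis of the center of $\widehat\g$, at least $2g+\beta$ of the coordinates have a transcendental generating function, and some basis attains this bound.
\end{thm}

\begin{proof}
Put $\eta_\lambda=\sum\lambda(\omega_{ir})\eta_{ir}$ and $\Phi_\lambda=\sum\lambda(\omega_{ir})\Phi_{ir}$. We first show that $\lambda$ is algebraic if and only if $\eta_\lambda\in dK$.

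For $w\in A$ the series $\Lambda_{w\omega}-w\Lambda_\omega$ is a polynomial, and for every $\omega$ there is a nonzero $w\in A$ with $w\omega\in B\,dt$. So it suffices to consider $\omega=e_j\,dt$. By \eqref{gen} and \eqref{psi}, the series $\Lambda_{e_jdt}+\Tr_\infty(e_j\Phi_\lambda)$ is a polynomial. The matrix $(\sigma_k(e_j))$ is invertible and has algebraic entries. Hence $\lambda$ is algebraic exactly when every $\sigma_k(\Phi_\lambda)$ is algebraic. This certainly holds if $\eta_\lambda\in dK$. Conversely, if $\sigma_k(\Phi_\lambda)$ lies in a finite extension of the field $\sigma_k(K)$, then its trace divided by the degree is a primitive of $\sigma_k(\eta_\lambda/dt)$ in $\sigma_k(K)$. Every factor of $K$ is embedded by some $\sigma_k$, so $\eta_\lambda\in dK$.

Let $E\subset K\,dt$ consist of the forms that have no residue on $S_\infty$ and whose residues over each closed point of $\operatorname{Spec}B$ have sum zero. It contains $dK$, and it contains the $\eta_{ir}$ by Lemma~\ref{local}(iii). We claim that the $\eta_{ir}$ span $E/dK$.

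Take $\eta\in E$. Principal parts at the finite places can be prescribed freely, by the Chinese remainder theorem in the normalization of $B$. After subtracting an element of $dK$, we may therefore assume that $\eta$ has at most simple poles at these places. For $h\in B$, the residues of $h\eta$ over a point $\xi$ then add up to $h(\xi)\cdot0=0$. By the residue theorem, $\sum_{P\in S_\infty}\Res_Ph\eta=0$. Let $\Phi$ be a primitive of $\eta$ in $\prod_{P\in S_\infty}K_P$. Integration by parts shows that the functional
$$f\longmapsto\sum_{P\in S_\infty}\Res_Pf\Phi\,dt\qquad(f\in B)$$
vanishes on $N'$. By Proposition~\ref{dual}(i) it equals $\sum\mu_{ir}L_{ir}$ for some $\mu_{ir}\in\C$. Put $\Psi=\Phi-\sum\mu_{ir}\Phi_{ir}$ on $S_\infty$. Taking $f=t^ke_j$ for all $k\geq0$ shows that $\Tr_\infty(e_j\Psi)\in A$ for every $j$. Since the trace form is nondegenerate, $\Psi\in K$. So $\eta-\sum\mu_{ir}\eta_{ir}=d\Psi\in dK$, as claimed.

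The algebraic forms are thus the kernel of the surjection $\lambda\mapsto\eta_\lambda+dK$ onto $E/dK$. To find the dimension of $E/dK$ we use two classical facts about a compact connected Riemann surface \cite{Ch}. The meromorphic differentials without residues, modulo exact ones, form a space of dimension twice the genus. A finitely supported family of numbers is the family of residues of a meromorphic differential if and only if its sum is zero.

A form in $E$ can have residues only on branches at singular points, that is, on the edges of the graph. By the first fact, the residue map on $E/dK$ has kernel of dimension $2g$. By the second, its image consists of the functions on the edges whose sum at every vertex is zero. As the graph is bipartite, this is its cycle space, of dimension $\beta$.
\end{proof}

We close by comparing these results with the theorem of Cox and Futorny \cite{CF}. Take $u^2=t^4-2ct^2+1$ and $q=t$. Then $G^a_{1r}(u)=(r+3)\,u\int t^{2-r}u^{-3}dt$ for $r=0,1,2$, and \eqref{psi} gives
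$$\omega_{1,0}=\overline{t^{-4}u\,dt},\qquad\omega_{1,1}=\tfrac12\,\overline{(t^{-3}+ct^{-1})u\,dt},\qquad\omega_{1,2}=\tfrac15\,\overline{t^{-2}u\,dt}.$$
The $Q^{(\mu)}_{2l}$ are now Gegenbauer polynomials in $c$, and \eqref{super} yields, for instance,
$$\overline{t^4u\,dt}=\frac{32c^2-5}{35}\,\omega_{1,0}+\frac{8c}7\,\omega_{1,2},\qquad\overline{t^5u\,dt}=\frac{5c^2-1}4\,\omega_{1,1},$$
in agreement with \cite{CF}. For $c\neq\pm1$ we have $2g+\beta=2$, so neither of the two elliptic families of that paper can be made algebraic by a change of basis. Our formulas also hold at the excluded values $c=\pm1$. There the curve consists of two rational components meeting at two points, and exactly one transcendental family remains.

\begin{thebibliography}{ANF2}

\bibitem[A1]{A1} F. Albino dos Santos, \emph{On the universal central extension of superelliptic affine Lie algebras}, arXiv:1808.08570.

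\bibitem[A2]{A2} F. Albino dos Santos, \emph{Orthogonal polynomials and the centres of the universal central extensions of superelliptic Krichever--Novikov algebras}, arXiv:2605.02530.

\bibitem[ANF1]{ANF1} F. Albino dos Santos, M. Neklyudov and V. Futorny, \emph{Superelliptic affine Lie algebras and orthogonal polynomials}, arXiv:2402.02947.

\bibitem[ANF2]{ANF2} F. Albino dos Santos, M. Neklyudov and V. Futorny, \emph{Superelliptic affine Lie algebras and orthogonal polynomials II}, arXiv:2603.29082.

\bibitem[Bo]{Bo} P. Bonnet, \emph{Cohomologie des formes diff\'erentielles r\'eguli\`eres pour les courbes affines}, C. R. Acad. Sci. Paris, Ser. I \textbf{338} (2004), 863--868.

\bibitem[Br1]{Br1} M. Bremner, \emph{Universal central extensions of elliptic affine Lie algebras}, J. Math. Phys. \textbf{35} (1994), 6685--6692.

\bibitem[Br2]{Br2} M. Bremner, \emph{Four-point affine Lie algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1981--1989.

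\bibitem[CKK]{CKK} S. Chen, M. Kauers and C. Koutschan, \emph{Reduction-based creative telescoping for algebraic functions}, arXiv:1602.00424.

\bibitem[Ch]{Ch} C. Chevalley, \emph{Introduction to the Theory of Algebraic Functions of One Variable}, Amer. Math. Soc., 1951.

\bibitem[Co]{Co} B. Cox, \emph{On the universal central extension of hyperelliptic current algebras}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2825--2835.

\bibitem[CF]{CF} B. Cox and V. Futorny, \emph{DJKM algebras I: Their universal central extension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3451--3460.

\bibitem[CFT]{CFT} B. Cox, V. Futorny and J. Tirao, \emph{DJKM algebras and non-classical orthogonal polynomials}, J. Differential Equations \textbf{255} (2013), 2846--2870.

\bibitem[DW]{DW} R. Dedekind and H. Weber, \emph{Theorie der algebraischen Functionen einer Ver\"anderlichen}, J. Reine Angew. Math. \textbf{92} (1882), 181--290.

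\bibitem[Ka]{Ka} C. Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem[PRY]{PRY} F. Pakovich, N. Roytvarf and Y. Yomdin, \emph{Cauchy type integrals of algebraic functions}, arXiv:math/0312353.

\bibitem[S1]{S1} M. Schlichenmaier, \emph{Higher genus affine algebras of Krichever--Novikov type}, arXiv:math/0210360.

\bibitem[S2]{S2} M. Schlichenmaier, \emph{$N$-point Virasoro algebras are multi-point Krichever--Novikov type algebras}, arXiv:1505.00736.

\bibitem[SOW]{SOW} E. C. Sert\"oz, J. Ouaknine and J. Worrell, \emph{Computing transcendence and linear relations of 1-periods}, arXiv:2505.20397.

\end{thebibliography}

\end{document}
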